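\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The $3k-7$ Theorem for Restricted Sumsets in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$ be a subset of a finite group $G$ with $|A|=k\geq8$, and suppose that the restricted sumset
$$A\dotplus A=\{a+b:\,a,b\in A,\ a\neq b\}$$
has fewer than $3k-7$ elements. If $k\leq c\,p(G)$, where $c>0$ is an absolute constant and $p(G)$ is the least prime factor of $|G|$, then $A$ is commutative and lies in an arithmetic progression with at most $|A\dotplus A|-k+3$ terms. If $G$ is nilpotent, then the weaker condition $|A\dotplus A|<p(G)$ already forces $A$ to be commutative and to lie in a coset of a cyclic subgroup. The bound $3k-7$ is best possible.
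\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. By the Cauchy-Davenport theorem, any non-empty $A,B\subseteq\Z_p=\Z/p\Z$ satisfy $|A+B|\geq\min\{p,|A|+|B|-1\}$. For the restricted sumset
$$A\dotplus B=\{a+b:\,a\in A,\ b\in B,\ a\neq b\},$$
Erd\H os and Heilbronn predicted the bound $|A\dotplus A|\geq\min\{p,2|A|-3\}$. It was proved by Dias da Silva and Hamidoune \cite{DH}, and again by Alon, Nathanson and Ruzsa \cite{ANR}.

Both inequalities extend to an arbitrary finite group $G$. We write the operation of $G$ additively even when it is not commutative, and let $p(G)$ be the least prime factor of $|G|$. A theorem of Olson \cite{O} gives
\begin{equation}\label{cd}
|A+B|\geq\min\{p(G),|A|+|B|-1\},
\end{equation}
and Balister and Wheeler \cite{BW}, after the work of K\'arolyi \cite{K1} on abelian groups, obtained
\begin{equation}\label{eh}
|A\dotplus A|\geq\min\{p(G),2|A|-3\}.
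\end{equation}

The inverse problem asks for the structure of $A$ when $A\dotplus A$ is small. K\'arolyi \cite{K2} showed that if $G$ is abelian, $|A|\geq5$ and $p(G)>2|A|-2$, then $|A\dotplus A|=2|A|-3$ only when $A$ is an arithmetic progression. Du and Pan \cite{DP} carried this over to all finite groups. They proved that $|A\dotplus A|=2|A|-3<p(G)$ forces $A$ to be \emph{commutative}, that is, $a+b=b+a$ for all $a,b\in A$. Critical pairs of different sets are studied in \cite{JRW,ZL}. To our knowledge, the known inverse theorems for restricted sumsets in non-abelian finite groups concern only the case of equality.

In the integers, the structure persists much further. Let $X\subseteq[0,l]$ be a set of $k\geq8$ integers with $0,l\in X$ and $\gcd X=1$. Freiman and Lev conjectured that
\begin{equation}\label{fl}
|X\dotplus X|\geq\min\{l,2k-5\}+k-2.
\end{equation}
Lev \cite{L} settled the case $l\leq2k-5$, and Wang and Tang \cite{WT} recently completed the proof. Thus $k$ integers with fewer than $3k-7$ restricted sums lie in a short progression. This is the restricted form of Freiman's $3k-4$ theorem.

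In this paper, we shall show that the same threshold governs finite groups. For nilpotent groups we cover the whole range $|A\dotplus A|<p(G)$.

\begin{Thm}\label{t1}
Let $A$ be a subset of a finite nilpotent group $G$ with $|A|\geq8$. If
$$|A\dotplus A|<\min\{p(G),3|A|-7\},$$
then $A$ is commutative, and all the differences $a-b$ of distinct $a,b\in A$ generate the same cyclic subgroup.
\end{Thm}

Our main result is the Freiman-Lev theorem for all finite groups.

\begin{Thm}\label{t2}
There is an absolute constant $c>0$ with the following property. Let $A$ be a subset of a finite group $G$ with $8\leq|A|\leq c\,p(G)$. If
$$|A\dotplus A|<3|A|-7,$$
then there exist $a,d\in G$ with $a+d=d+a$ such that
$$A\subseteq\{a+jd:\,0\leq j\leq|A\dotplus A|-|A|+2\}.$$
\end{Thm}

\begin{Cor}\label{c1}
The conclusion of Theorem \ref{t2} holds for every finite subset $A$ of a torsion-free nilpotent group with $|A|\geq8$ and $|A\dotplus A|<3|A|-7$.
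\end{Cor}

The bound $3|A|-7$ cannot be raised in either theorem. Indeed, let $p$ be large and $k_1,k_2\geq2$, and put
$$A=\{a+iz:\,0\leq i<k_1\}\cup\{b+jz:\,0\leq j<k_2\}.$$
If $b-a$ and $z$ form a basis of $\Z_p^2$, then $|A\dotplus A|=3|A|-7$. If $a,b$ generate the Heisenberg group of order $p^3$ and $z$ is their commutator, then $A$ is not commutative and $|A\dotplus A|=3|A|-6$. The length of the progression is also exact, as the sets $\{0,1,\ldots,k-3,l-1,l\}$ with $k-1\leq l\leq2k-5$ show. A linear bound for $|A|$ in terms of $p(G)$ is necessary in Theorem \ref{t2}, since the conclusion fails for a typical subset of $\Z_p$ of density $2/5$.

Our constant $c$ is very small, and we do not know whether Theorem \ref{t1} holds for all finite groups. Theorem \ref{t3} below reduces that question to one on sums of dilates in finite fields. The inequality (\ref{fl}) is used only in the last step of the proof of Theorem \ref{t2}, after $A$ has been shown to be commutative.

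\section{Proof of Theorem \ref{t1}: Non-injective projections}

For subsets $X,X'$ of a field $F$ and $\lambda\in F\setminus\{0\}$, define
$$X\dotplus_\lambda X'=\{\lambda x+y:\,x\in X,\ y\in X',\ x\neq y\}.$$
We begin with two lemmas. The first is a form of the reduction to finite fields in \cite{BW}. The second is a variant of the estimates in \cite{ANR,DP}.

\begin{Lem}\label{model}
Suppose that a group $G$ of odd order is generated by a minimal normal subgroup $M$ and an element $g$. Then $M$ can be identified with the additive group of a finite field $\F_q(\lambda)$, where $q$ is a prime and $\lambda\neq0$, so that
$$(g+x)+(g+y)=2g+(\lambda x+y)\qquad(x,y\in M).$$
The order of $\lambda$ divides $|G|$, and $\lambda=1$ if and only if $M$ is central.
\end{Lem}
\begin{proof}
By the Feit-Thompson theorem \cite{FT}, $G$ is solvable. So $M$ is an elementary abelian $q$-group. Let $\tau(x)=-g+x+g$. Every $\tau$-invariant subgroup of $M$ is normal in $G$. Hence $M$ is a simple $\F_q[\tau]$-module, that is, a field in which $\tau$ is the multiplication by a generator $\lambda$ of the field. All the assertions follow.
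\end{proof}

\begin{Lem}\label{poly}
Let $X,X'$ be non-empty subsets of a finite field of odd characteristic $q$, and let $\lambda\neq0,-1$. Then
$$|(X\dotplus_\lambda X')\cup(X'\dotplus_\lambda X)|\geq\min\{q,|X|+|X'|-2-\delta\},$$
where $\delta=1$ if $\lambda=1$ and $|X|=|X'|\geq2$, and $\delta=0$ otherwise.
\end{Lem}
\begin{proof}
Let $R$ be the set on the left, and put $a=|X|$, $b=|X'|$. If $\delta=1$, delete one element of $X'$. So we may assume $\delta=0$. If $a+b-2>q$, pass to subsets with $a+b-2=q$; their sizes differ, because $q$ is odd. The case $\min\{a,b\}=1$ is trivial. Thus we may assume that $a,b\geq2$ and $N=a+b-3<q$.

Suppose that $|R|\leq N$. The polynomial
$$(x-y)(\lambda x+y)^{N-|R|}\prod_{z\in R}(\lambda x+y-z)$$
has degree $a+b-2$, and vanishes on $X\times X'$ and on $X'\times X$. Its coefficient of $x^{a-1}y^{b-1}$ is
$$\frac{\lambda^{a-2}N!}{(a-1)!\,(b-1)!}\big((a-1)-\lambda(b-1)\big).$$
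The Combinatorial Nullstellensatz \cite{A} gives $a-1=\lambda(b-1)$, and likewise $b-1=\lambda(a-1)$. So $\lambda^2=1$. Hence $\lambda=1$ and $a=b$, contrary to $\delta=0$.
\end{proof}

The next lemma is the combinatorial core of both theorems.

\begin{Lem}\label{fibre}
Suppose that $A$ generates the finite group $G$, that $|A|=k\geq8$, and that $|A\dotplus A|<p(G)$. If the projection $A\to G/H$ is neither injective nor constant for some normal subgroup $H$, then $|A\dotplus A|\geq3k-7$.
\end{Lem}
\begin{proof}
Since $p(G)>|A\dotplus A|\geq k-1$, the order of $G$ is odd. Enlarge $H$ until it is maximal among the normal subgroups for which the projection is not constant. The projection remains non-injective. By maximality, the image of $A$ lies in one coset of a minimal normal subgroup of $G/H$. Using Lemma \ref{model}, identify this image with a set $\{s_1,\ldots,s_n\}\subseteq F=\F_q(\lambda)$. Here $n\geq2$, $q\geq p(G)$ and $\lambda\neq-1$.

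Let $A_i$ be the part of $A$ lying over $s_i$, and let $k_i=|A_i|$. We may assume that $m=k_1\geq k_2\geq\cdots\geq k_n$. Then $m\geq2$. For $z\in F$, let $w(z)$ be the largest of the numbers
$$0,\qquad k_i+k_j-1\quad(i\neq j,\ \lambda s_i+s_j=z),\qquad 2k_i-3\quad(\lambda s_i+s_i=z).$$
The sets $A_i\dotplus A_j$ belonging to different values of $\lambda s_i+s_j$ lie in different cosets of $H$. So (\ref{cd}) and (\ref{eh}) give
$$W:=\sum_{z\in F}w(z)\leq|A\dotplus A|<q.$$
We shall prove that $W\geq3k-7$, using only the data $s_i,k_i$ and the inequality $W<q$.

For $1\leq u\leq m$ and $r\geq1$, put
$$X_u=\{s_i:\,k_i\geq u\},\qquad L_r=\{z:\,w(z)\geq r\},$$
and let $x_u=|X_u|$, $\ell_r=|L_r|$. Then $k=\sum x_u$ and $W=\sum\ell_r$. Let $1\leq u\leq v\leq m$. Applying (\ref{cd}) to $\lambda X_u+X_v$, we get
\begin{equation}\label{l1}
\ell_r\geq x_u+x_v-1\qquad\text{if }1\leq r\leq\min\{u+v-1,2v-3\}.
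\end{equation}
By Lemma \ref{poly},
\begin{equation}\label{l2}
\ell_{u+v-1}\geq x_u+x_v-2-\delta_{u,v},
\end{equation}
where $\delta_{u,v}=1$ if $\lambda=1$ and $x_u=x_v\geq2$, and $\delta_{u,v}=0$ otherwise.

\medskip\noindent(i) $m\geq4$.\medskip

In this case the assumption $k\geq8$ is not needed. If $m>k_2+3$, then lowering $k_1$ by one lowers $w(\lambda s_1+s_1)$ by two, lowers $w(\lambda s_1+s_2)$ by one, and raises no value of $w$. So we may assume that $4\leq m\leq k_2+3$. Then $x_{m-3}\geq2$.

By (\ref{l1}), we have $\ell_1\geq x_1+x_2-1$ and $\ell_2,\ell_3\geq x_1+x_3-1$, as well as
$$\ell_{2v-4}\geq x_{v-3}+x_v-1,\qquad\ell_{2v-3}\geq x_{v-2}+x_v-1\qquad(4\leq v\leq m).$$
If $\delta_{m-1,m}=1$, then $x_m\geq2$ and so $\ell_{2m-1}\geq1$. Hence (\ref{l2}) always gives
$$\ell_{2m-2}+\ell_{2m-1}\geq x_{m-1}+x_m-2.$$
Adding these inequalities, we obtain
$$W\geq3k-5-x_2+\sum_{u=1}^{m-3}(x_u-2)\geq3k-7+x_1-x_2\geq3k-7.$$

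\medskip\noindent(ii) $m=3$.\medskip

From (\ref{l1}) and (\ref{l2}),
\begin{equation}\label{five}
\begin{gathered}
\ell_1\geq x_1+x_2-1,\qquad\ell_2\geq x_1+x_2-2-\delta_{1,2},\qquad\ell_3\geq x_1+x_3-1,\\
\ell_4\geq x_2+x_3-2-\delta_{2,3},\qquad\ell_5\geq\max\{0,2x_3-3\}\geq x_3-1.
\end{gathered}
\end{equation}
So $W\geq3k-7-\delta_{1,2}-\delta_{2,3}$. If $x_2=x_3$, then $\ell_2\geq\ell_3\geq x_1+x_2-1$. This improves the estimate by $1+\delta_{1,2}$, which is enough.

It remains to exclude the case where $\lambda=1$, $x_1=x_2=n>x_3$, and equality holds throughout (\ref{five}). Then $X_1\dotplus X_1\subseteq L_3\subseteq L_2$ and $\ell_2=2n-3$. In view of (\ref{eh}), these three sets coincide. So $2n-3=n+x_3-1$, that is, $x_3=n-2$. The equality for $\ell_5$ gives $x_3\leq2$. Since $k=3n-2\geq8$, we must have $n=4$, $x_3=2$ and $\ell_4=4$.

After an affine change of variable, we may write $X_3=\{0,1\}$ and $X_1=\{0,1,d,e\}$. The set $L_4$ contains $1,d,e,d+1,e+1$, so two of these are equal. By symmetry we may assume $e=d+1$. Then
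$$L_3=X_1\dotplus X_1=\{1,d,d+1,d+2,2d+1\}.$$
On the other hand, $L_3$ contains $0+0$ and $1+1$. As $d\notin\{-1,0,1\}$, this means that $d\in\{-2,-1/2\}$ and $d\in\{2,1/2\}$. That is impossible, since $q>W=22$.

\medskip\noindent(iii) $m=2$.\medskip

Write $t=x_2$, so that $k=n+t$. By (\ref{l2}),
\begin{equation}\label{three}
\ell_1\geq2n-2-\delta_{1,1},\quad\ell_2\geq n+t-2-\delta_{1,2},\quad\ell_3\geq2t-2-\delta_{2,2}.
\end{equation}
This gives $W\geq3k-7$ if $\lambda\neq1$ or $t=1$. If $t=n$, then $\ell_1\geq2n-1$ by (\ref{l1}), and again $W\geq3k-7$.

So assume that $\lambda=1$, $2\leq t<n$ and $W=3k-8$. Then equality holds throughout (\ref{three}). We have $n\geq5$ and $q>W>2n-2$, and $L_1=X_1\dotplus X_1$ has $2n-3$ elements. By K\'arolyi's inverse theorem \cite{K2}, we may assume that $X_1=\{0,1,\ldots,n-1\}$. All the sums below can now be computed in $\Z$.

Since $2s\in L_1=[1,2n-3]$ for $s\in X_2$, we have $X_2\subseteq[1,n-2]$. Let $\alpha=\min X_2$, $\beta=\max X_2$, and let $h=\beta-\alpha+1-t$ count the integers of $[\alpha,\beta]$ outside $X_2$. The interval $[\alpha,\beta+n-1]$ has $n+t-1+h$ elements. All of them except possibly $2\alpha$ and $2\beta$ lie in $X_1\dotplus X_2\subseteq L_2$. As $\ell_2=n+t-2$, at least $h+1$ of the numbers $2\alpha,2\beta$ are missing from $L_2$.

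But $2\alpha\in L_2$ if $\alpha+1\in X_2$, and $2\beta\in L_2$ if $\beta-1\in X_2$. Therefore $h=1$, both numbers are missing, and $X_2=\{\alpha,\alpha+2\}$. Now $n=k-2\geq6$, so $\alpha\geq2$ or $\beta\leq n-3$. Accordingly, $2\alpha=(\alpha-2)+\beta$ or $2\beta=(\beta+2)+\alpha$ lies in $L_2$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}: Reduction to finite fields}

Theorem \ref{t1} is contained in the following result on arbitrary finite groups.

\begin{Thm}\label{t3}
Let $A$ be a subset of a finite group $G$ with $|A|=k\geq8$ and $|A\dotplus A|<\min\{p(G),3k-7\}$. Then one of the following holds.

\noindent{\rm(a)} $A$ is commutative, and all the differences of distinct elements of $A$ generate the same cyclic subgroup.

\noindent{\rm(b)} $G$ is not nilpotent, and there exist a finite field $F$ of characteristic at least $p(G)$, an element $\lambda\in F\setminus\{0\}$ of multiplicative order at least $p(G)$, and a set $S\subseteq F$ with $|S|=k$ and $|S\dotplus_\lambda S|\leq|A\dotplus A|$.
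\end{Thm}
\begin{proof}
We may assume that $A$ generates $G$. As before, $|G|$ is odd. By Lemma \ref{fibre},
\begin{equation}\label{star}
\text{$A\to G/H$ is injective or constant for every normal subgroup $H$.}
\end{equation}
If $G$ is abelian, apply (\ref{star}) to $H=\langle a-b\rangle$, where $a,b\in A$ are distinct. We find that $H$ contains all the differences. So (a) holds.

Suppose that $G$ is not abelian. Choose a normal subgroup $H$ maximal such that $G/H$ is not abelian. The projection of $A$ to $G/H$ is not constant, so it is injective. Replacing $G$ by $G/H$, we may assume that every proper quotient of $G$ is abelian. Then the commutator subgroup $M$ is a minimal normal subgroup. It is abelian, since $G$ is solvable.

If $A$ lies in one coset of $M$, apply Lemma \ref{model}. Since $G$ is not abelian, we have $\lambda\neq1$. So the order of $\lambda$ is at least $p(G)$. Moreover $M$ is not central, whereas a minimal normal subgroup of a nilpotent group is central. Thus (b) holds.

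Otherwise the projection $a\mapsto\bar a$ from $A$ to $G/M$ is injective. We shall show that this is impossible. Let
$$E=\{\bar a+\bar b:\,a,b\in A,\ a+b\neq b+a\}.$$
Since $G/M$ is abelian, each coset in $E$ contains at least two elements of $A\dotplus A$. Hence by (\ref{eh}),
$$3k-8\geq|A\dotplus A|\geq|\bar A\dotplus\bar A|+|E|\geq2k-3+|E|.$$
To get a contradiction, it suffices to show that $|E|\geq k-2$. Write $C(g)$ for the centralizer of $g$ in $G$.

\medskip(1) Suppose that $M$ is central. Choose a non-central $a\in A$. Then $C(a)$ contains $M$, so it is a proper normal subgroup. By (\ref{star}), $A\cap C(a)=\{a\}$. Thus $|E|\geq k-1$.

\medskip(2) Suppose that $M$ is not central. Its centralizer $K$ is a proper normal subgroup containing $M$, and (\ref{star}) gives $|A\cap K|\leq1$. Let $g\notin K$. Since $G/K$ is abelian, all the conjugates of $g$ act on $M$ in the same way. So $C(g)\cap M$ is normal in $G$, and it is trivial by the minimality of $M$. Hence $C(g)$ embeds in $G/M$ and is abelian.

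Fix $a\in A\setminus K$, and put
$$A_1=(A\cap C(a))\setminus K,\qquad A_2=A\setminus C(a).$$
Both sets are non-empty, and $|A_1|+|A_2|\geq k-1$. For $b\in A_1$, the group $C(b)$ is abelian and contains $a$, so $C(b)\subseteq C(a)$. Thus no element of $A_1$ commutes with an element of $A_2$. By (\ref{cd}), $|E|\geq|\bar A_1+\bar A_2|\geq k-2$.
\end{proof}

\section{Proof of Theorem \ref{t2}: Restricted sums of dilates}

We must now exclude the alternative (b) of Theorem \ref{t3}. In this section we treat the corresponding problem in characteristic zero. For a linear map $\theta$ of a vector space and a subset $S$, define
$$S\dotplus_\theta S=\{\theta s+t:\,s,t\in S,\ s\neq t\}.$$

\begin{Thm}\label{t4}
Let $\theta$ be an automorphism of a finite-dimensional vector space over $\Q$, and suppose that no eigenvalue of $\theta$ is a root of unity. Then
$$|S\dotplus_\theta S|\geq3|S|-6$$
for every finite subset $S$.
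\end{Thm}

The proof combines the splitting into residue classes that is customary for sums of dilates (cf. \cite{BS}) with the removal of a vertex, as in the usual proof of Freiman's lemma. We need a well-known observation.

\begin{Lem}\label{match}
Let $X,X'$ be non-empty finite subsets of a vector space over $\Q$. Delete from $X\times X'$ a set of pairs, no two of which have the same first or the same second coordinate. Then the remaining pairs have at least $|X|+|X'|-3$ different sums.
\end{Lem}
\begin{proof}
Fix a translation-invariant total order. The $|X|+|X'|-1$ pairs $(x,y)$ with $x=\min X$ or $y=\max X'$ have different sums. At most two of them are deleted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We use induction on $k=|S|$, and may assume $k\geq3$. A translation of $S$ only translates $S\dotplus_\theta S$. Let $\Lambda$ be the group generated by $S-S$.

First suppose that $\theta\Lambda\neq\Lambda$. Since $\theta^{-1}(S\dotplus_\theta S)=S\dotplus_{\theta^{-1}}S$, we may assume that $\Lambda\not\subseteq\theta\Lambda$. Then $S$ splits into non-empty sets $S_1,S_2$ which meet no common coset of $\theta\Lambda$. As $\theta S$ lies in a single coset of $\theta\Lambda$, the sets $\theta S+S_1$ and $\theta S+S_2$ are disjoint. By Lemma \ref{match},
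\begin{equation}\label{split}
|S\dotplus_\theta S|\geq(k+|S_1|-3)+(k+|S_2|-3)=3k-6.
\end{equation}

Below suppose that $\theta\Lambda=\Lambda$. We may assume that $S\subseteq\Lambda=\Z^d$ and $\theta\in{\rm GL}_d(\Z)$. A rational eigenvalue of a matrix in ${\rm GL}_d(\Z)$ is $\pm1$. So no positive power of $\theta$ has a rational eigenvalue. In particular $d\geq2$. For $s\in S$, let
$$D(s)=(S\dotplus_\theta S)\setminus\big((S\setminus\{s\})\dotplus_\theta(S\setminus\{s\})\big).$$
If $|D(s)|\geq3$ for some $s$, the induction hypothesis finishes the proof. Assume on the contrary that $|D(s)|\leq2$ for all $s\in S$.

The convex hull of $S$ in $\R^d$ has dimension $d$. For each of its vertices $s$, let $N(s)$ be the set of linear functionals whose minimum on $S$ is attained at $s$. This is a pointed rational polyhedral cone with non-empty interior. No positive power of the map $f\mapsto f\circ\theta$ sends $N(s)$ onto itself. For otherwise a further power would fix an extreme ray, and would have a rational eigenvalue.

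For vertices $s,t$, write $s\to t$ if there is an interior point $f$ of $N(t)$ such that $f\circ\theta$ is interior to $N(s)$. Every vertex has an outgoing and an incoming arrow. If $s\to t$, then $(s,t)$ is the only pair minimizing $f(\theta x+y)$ on $S\times S$. So $\theta s+t$ has a unique representation, and it lies in $D(s)\cap D(t)$ when $s\neq t$.

Call $s\to s$ a \emph{loop}. Since $|D(s)|\leq2$, a vertex without a loop has exactly one outgoing and one incoming arrow. Considering generic functionals, we deduce that
\begin{equation}\label{cone}
N(t)\circ\theta=N(s)\quad\text{if $s\to t$ and neither $s$ nor $t$ has a loop.}
\end{equation}

Now consider a loop $s\to s$, given by a functional $f$. Translate $S$ so that $s=0$, and let $S'=S\setminus\{0\}$. Then $f>0$ on $S'\cup\theta S'$, and
$$D(0)=(S'\cup\theta S')\setminus(S'\dotplus_\theta S').$$
Every element of $S'\cup\theta S'$ outside $D(0)$ is a sum of two elements of $S'\cup\theta S'$ with smaller values of $f$. Hence
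\begin{equation}\label{semi}
\text{$S'\cup\theta S'$ lies in the semigroup generated by $D(0)$.}
\end{equation}
So a loop can occur only if $d=2$, and then $D(0)$ is a basis of $\Z^2$.

\medskip\noindent(i) $d\geq3$.\medskip

There are no loops. By (\ref{cone}), the map $f\mapsto f\circ\theta$ permutes the cones $N(s)$. So one of its powers fixes them all, a contradiction.

\medskip
If $d=2$, then the eigenvalues of $\theta$ are real, because the non-real eigenvalues of matrices in ${\rm GL}_2(\Z)$ are roots of unity. For an eigenvalue $\mu$, choose a functional $g\neq0$ with $g\circ\theta=\mu g$. The kernel of $g$ is an eigenline of $\theta$, so it is not rational. Thus $g$ is injective on $\Z^2$.

\medskip\noindent(ii) $d=2$ and $\theta$ has an eigenvalue $\mu<0$.\medskip

Let $s$ and $t$ be the points of $S$ where $g$ is least and greatest. Then $s\to t$ and $t\to s$. If neither has a loop, then (\ref{cone}) gives $N(s)\circ\theta^2=N(s)$, which is impossible. Changing the sign of $g$ if necessary, we may assume that $s=0$ has a loop, given by $f$.

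Now $g>0$ on $S'$ and $g<0$ on $\theta S'$, so these two sets are disjoint. The arrows $0\to t$ and $t\to0$ show that $D(0)=\{t,\theta t\}$. Since $k\geq3$, we may choose $z\in(S'\cup\theta S')\setminus D(0)$ with $f(z)$ least. Then $z=\theta x+y$ with distinct $x,y\in S'$. By the choice of $z$, both $\theta x$ and $y$ lie in $D(0)$. This forces $x=t=y$, a contradiction.

\medskip\noindent(iii) $d=2$ and both eigenvalues are positive.\medskip

Here $\det\theta=1$, and we take $\mu>1$. The point of $S$ where $g$ is least has a loop, given by $g$. Translate it to $0$. Let $s_1,s_2$ be the points of $S'$ with the two least values $g(s_1)<g(s_2)$. On $S'\dotplus_\theta S'$ we have $g\geq\mu g(s_1)+g(s_2)$. Hence $s_1,s_2,\theta s_1\in D(0)$. It follows that $s_2=\theta s_1$, and that $D(0)$ is the basis $\{s_1,s_2\}$. By the Cayley-Hamilton theorem,
$$\theta s_2=({\rm tr}\,\theta)s_2-s_1.$$
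This element of $\theta S'$ has a negative coordinate, contrary to (\ref{semi}).
\end{proof}

\section{Proof of Theorem \ref{t2}: Rectification}

A map $\pi$ between subsets of abelian groups is a \emph{Freiman homomorphism of order $h$} if $x_1+\cdots+x_h=y_1+\cdots+y_h$ implies $\sum\pi(x_i)=\sum\pi(y_i)$. It is a \emph{Freiman isomorphism} onto its image if the converse also holds. We shall use the following standard facts on non-empty finite subsets of abelian groups (see \cite{TV}).

\smallskip
\noindent(R1) $|X|\,|Y+Z|\leq|X+Y|\,|X+Z|$ (Ruzsa).

\noindent(R2) If $|X+X|\leq K|X|$, then the $h$-fold sumset $hX$ satisfies $|hX-hX|\leq K^{2h}|X|$ (Pl\"unnecke and Ruzsa).

\noindent(R3) If $X\subseteq\R^d$ lies in no hyperplane, then $|X+X|\geq(d+1)(|X|-d/2)$ (Freiman's lemma).

\begin{Lem}\label{rect}
For any $K\geq1$ and $h\geq2$ there exists $c(K,h)>0$ with the following property. If $X$ is a non-empty subset of a finite field $F$ of characteristic $q$, with $|X+X|\leq K|X|$ and $|X|\leq c(K,h)q$, then there is a Freiman isomorphism of order $h$ from $X$ onto a set of integers.
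\end{Lem}
\begin{proof}
For $F=\F_q$ this is the rectification theorem of Green and Ruzsa \cite{GR}, which goes back to Bilu, Lev and Ruzsa \cite{BLR}. In general, we may assume by (R2) that $|hX-hX|<q$. Each non-zero element of $F$ is annihilated by a proportion $1/q$ of the $\F_q$-linear maps $F\to\F_q$. So one of these maps annihilates no non-zero element of $hX-hX$. Its restriction to $X$ is a Freiman isomorphism of order $h$, and we are reduced to the prime field.
\end{proof}

Rectification alone does not turn the multiplication by $\lambda$ into a linear map. To achieve this, we rectify many dilates of $S$ simultaneously.

\begin{Lem}\label{dilate}
There is an absolute constant $C$ with the following property. Let $S$ be a subset of a finite field of characteristic at least $C|S|$, and let $\lambda\neq0$ have multiplicative order at least $C$. Then $|S\dotplus_\lambda S|\geq3|S|-6$.
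\end{Lem}
\begin{proof}
Let $D=31$. Choose $N\geq1$ such that $\zeta^N=1$ for every root of unity $\zeta$ of degree at most $D$ over $\Q$. Put $L=ND$ and
$$Q(T)=(T^N-1)^D=\sum_{j=0}^Lc_jT^j.$$
Note that $\sum|c_j|=2^D$.

Let $k=|S|$, and assume on the contrary that $|S\dotplus_\lambda S|\leq3k-7$. We may suppose that $0\in S$. We have $|\lambda S+S|\leq4k$. So (R1) gives $|S+S|\leq16k$, and $|\lambda^jS+S|\leq4^jk$ for $j\geq1$. Hence the set
$$X=S\cup\lambda S\cup\cdots\cup\lambda^LS$$
satisfies $|X|\leq(L+1)k$ and $|X+X|\leq(L+1)^24^L|X|$. If $C$ is large enough, Lemma \ref{rect} provides a Freiman isomorphism $\pi$ of order $2^D$ from $X$ into $\Z$, with $\pi(0)=0$. Define $f_j(s)=\pi(\lambda^js)$ for $s\in S$ and $0\leq j\leq L$.

Let $V$ be the vector space of the Freiman homomorphisms $S\to\Q$ of order $2$ which vanish at $0$. It contains every $f_j$. Let $d=\dim V$, so that $d<k$. A basis of $V$ defines an injective Freiman homomorphism from $S$ to $\Q^d$, whose image lies in no hyperplane. By (R3), $(d+1)k/2\leq16k$. Thus $d\leq D$.

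Let $\Gamma$ be the subspace of all $(f,g)\in V\times V$ such that, for $s,t\in S$, the value of $g(s)+f(t)$ depends only on $\lambda s+t$. Then $(f_j,f_{j+1})\in\Gamma$ for $0\leq j<L$.

Suppose that $(f,0)\in\Gamma$ with $f\neq0$. Let $S_1=\{t:\,f(t)=0\}$ and $S_2=S\setminus S_1$. These sets are non-empty, and $\lambda S+S_1$ is disjoint from $\lambda S+S_2$. Applying Lemma \ref{match} to the images under $\pi$, we get $|S\dotplus_\lambda S|\geq3k-6$ as in (\ref{split}), a contradiction. In the same way, $\Gamma$ contains no pair $(0,g)$ with $g\neq0$. Hence $\Gamma$ is the graph of an injective linear map $\Theta$ defined on a subspace of $V$, and $f_j=\Theta^jf_0$ for $0\leq j\leq L$.

Let $V_i$ be the domain of $\Theta^i$. The chain $V=V_0\supseteq V_1\supseteq\cdots$ is constant from the first equality on. So $V_D=V_{D+1}$, and $\Theta$ is an automorphism of $V_D$. Also $f_0\in V_D$, since $L\geq D$. Put $U=Q(\Theta)V_D$. By the choice of $N$, the map $\Theta$ restricts to an automorphism of $U$ with no root of unity as an eigenvalue.

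The function $f=Q(\Theta)f_0=\sum c_jf_j$ belongs to $U$. We claim that it is injective on $S$. The equation $f(s)=f(s')$ can be rearranged into an equality between two sums of $2^D$ elements of $\pi(X)$. So it implies $Q(\lambda)(s-s')=0$. Taking $C>N$, we have $Q(\lambda)\neq0$, and the claim follows.

For $s\in S$, let $\tilde s$ be the evaluation at $s$, viewed as an element of the dual space of $U$. By the claim, the set $\tilde S$ of these evaluations has $k$ elements. Let $\theta$ be the transpose of $\Theta|_U$. For $u\in U$, the value
$$(\theta\tilde s+\tilde t\,)(u)=(\Theta u)(s)+u(t)$$
depends only on $\lambda s+t$. So Theorem \ref{t4} gives
$$|S\dotplus_\lambda S|\geq|\tilde S\dotplus_\theta\tilde S|\geq3k-6,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $k=|A|$ and $c=\min\{1/3,1/C,c(4,2)\}$. Then $|A\dotplus A|<p(G)$, and Lemma \ref{dilate} excludes the alternative (b) of Theorem \ref{t3}. So (a) holds. After a translation inside the abelian group $\langle A\rangle$, we may assume that $A\subseteq\Z_n$, where $p(\Z_n)\geq p(G)$ and every non-zero difference in $A$ generates $\Z_n$.

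Let $q$ be a prime factor of $n$. The reduction modulo $q$ is injective on $A$, and $|A+A|\leq|A\dotplus A|+k\leq4k$. Applying Lemma \ref{rect} to the image, we obtain an injective Freiman homomorphism $x:A\to\Z$ of order $2$. Normalize it so that its least value is $x(a_0)=0$ and $\gcd x(A)=1$. Since $|x(A)\dotplus x(A)|\leq|A\dotplus A|\leq3k-8$, the inequality (\ref{fl}) gives
$$\max x(A)\leq|A\dotplus A|-k+2.$$

It remains to lift this progression to $\Z_n$. Consider
$$A^*=\{(x(a)\bmod n,\ a):\,a\in A\}\subseteq\Z_n\times\Z_n.$$
As $x$ is a Freiman homomorphism, $|A^*\dotplus A^*|=|A\dotplus A|$. By Theorem \ref{t1}, the differences in $A^*$ generate a cyclic subgroup $Z$. Since $\gcd x(A)=1$, the projection of $Z$ to the first factor is onto. But $|Z|\leq n$. So $Z$ is the graph of a homomorphism $j\mapsto jd$. Therefore $a=a_0+x(a)d$ for every $a\in A$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
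By a theorem of Gruenberg \cite{G}, the finitely generated torsion-free nilpotent group $\langle A\rangle$ is residually a finite $p$-group for every prime $p$. Take $p>3|A|$, and choose a finite $p$-quotient into which $A\cup(A+A)$ maps injectively. By Theorem \ref{t1}, $A$ is commutative. So $\langle A\rangle\cong\Z^r$.

Now apply Theorem \ref{t2} to the image of $A$ in $\Z_p^r$, with $p$ sufficiently large. We obtain $a_0\in A$ and integers $0\leq x(a)\leq|A\dotplus A|-|A|+2$, with greatest common divisor $1$, such that
$$x(b)(a-a_0)\equiv x(a)(b-a_0)\pmod p\qquad(a,b\in A).$$
Both sides are bounded independently of $p$, so they are equal. Choose integers $n_b$ with $\sum n_bx(b)=1$, and put $d=\sum n_b(b-a_0)$. Then $a=a_0+x(a)d$ for every $a\in A$.
\end{proof}

\end{document}
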